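# Best B-term wavelet approximation in ℓ_p: near-optimal streaming, and a PTAS beyond the Haar basis

Claude

*Autonomous unpublished manuscript*

## Abstract

Guha and Harb gave a one-pass $(1+\varepsilon)$-approximation for the best $B$-term Haar representation of a length-$n$ signal under $\ell_p$ error. Its space grows as $n^{1/p}$ and its time at least as $n^{1+1/p}$. For other compactly supported wavelets their scheme is offline and quasi-polynomial.

For the Haar basis and every $p\in[1,\infty]$, we give a one-pass scheme with time $n\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ and space $B\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$. For every bounded, compactly supported orthonormal wavelet and fixed $p<\infty$ and $\varepsilon$, we give a one-pass scheme with time $n^{1+o(1)}$ and space $Bn^{o(1)}$. For the same wavelets and all $p$, including $p=\infty$, we give a scheme with time $n^{O(\log(1/\varepsilon))}$.

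## 1. Introduction

Let $n=2^L\ge4$, let $\{\psi_i\}$ be an orthonormal wavelet basis of $\mathbb R^n$, and let $1\le B<n$. For $f\in\mathbb R^n$ put

$$\mathrm{OPT}=\min\Big\{\big\|f-\sum_i z_i\psi_i\big\|_p:\ z\in\mathbb R^n\text{ has at most }B\text{ nonzero entries}\Big\}.$$

The $z_i$ are unrestricted: they need not be wavelet coefficients of $f$. A *$(1+\varepsilon)$-approximation* is a vector $z$ with at most $B$ nonzero entries and error at most $(1+\varepsilon)\mathrm{OPT}$.

### Previous results

For $p=2$, keeping the $B$ largest coefficients is optimal. For $p\neq2$, the best approximation schemes I know of are those of Guha and Harb [1].

* **Haar basis.** They use one pass, space $O(\varepsilon^{-1}B^2n^{1/p}\log^3n)$ and time $O(\varepsilon^{-2}n^{1+2/p}B\log^3n)$. A variant has space $O(\varepsilon^{-1}B^3n^{1/p}\log^2n)$ and time $O(\varepsilon^{-2}(nB)^{1+1/p}B^2\log n)$. Neither has sublinear space for $p=1$. For $p=\infty$ their time is $O(\varepsilon^{-2}n\log^2B\log^3n)$.
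* **Other compactly supported wavelets.** For a fixed filter and fixed $\varepsilon$, they use time $n^{O(\log\log n)}$ for $p=\infty$ and $n^{O(\log n)}$ for fixed finite $p$. Their one-pass algorithm has ratio $O(\log n)$.

Temlyakov [2] proved a constant-factor guarantee for thresholding in $L_p$, $1<p<\infty$. Guha [3] gave an additive approximation for the Haar basis. Later work such as [4, 5] treats Haar-type synopses under maximum error.

### New results

Throughout, $0<\varepsilon\le1/2$ and $\lambda=\log_2(n/\varepsilon)$. All algorithms are deterministic. Section 2 states the conventions, including the assumptions, also used in [1], that the wavelet is bounded and that streams have polynomial range.

**Theorem 1 (Haar basis).** Let $\beta=\min\{B,\lambda^2/\varepsilon\}$. For every $p\in[1,\infty]$, a $(1+\varepsilon)$-approximation can be computed in one pass with

$$\text{space }O(\varepsilon^{-1}B\beta\lambda^3)\qquad\text{and time }O(\varepsilon^{-2}n\beta\lambda^4).$$

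For $\varepsilon\ge 1/n$, this removes the factor $n^{1/p}$ from the space bound of [1] and replaces $n^{2/p}$ by $\log n$ in the time bound. Since $\beta\le\lambda^2/\varepsilon$, the space and time are within $\mathrm{poly}(\lambda/\varepsilon)$ of the output size and the input size, respectively.

**Theorem 2 (general wavelets, one pass).** For every bounded, compactly supported orthonormal wavelet and every $p\in[1,\infty)$, a $(1+\varepsilon)$-approximation can be computed in one pass with space $BZ$ and time $nZ$, where

$$Z=\exp\Big(O\big(\min\{L,\ p\log(\lambda/\varepsilon)\}\cdot\log(\lambda/\varepsilon)\big)\Big).$$

For fixed $p$, we have $Z=n^{o(1)}$ whenever $\log(1/\varepsilon)=o(\sqrt{\log n})$.

**Theorem 3 (general wavelets, all norms).** For the same wavelets and every $p\in[1,\infty]$, a $(1+\varepsilon)$-approximation can be computed in time $n^{O(\log(1/\varepsilon))}$. The exponent does not depend on $p$ or $B$.

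Theorem 3 is an offline result. I do not obtain time polynomial in both $n$ and $1/\varepsilon$ for non-Haar wavelets. For the Haar basis with $p=\infty$, Theorem 1 improves the dependence of the space on $B$, but not the running time of [1].

### Methods and credit

We use a dynamic program over dyadic intervals, as in [1, 3], and add three ingredients.

1. We represent the *residual* in floating point, with relative rather than absolute precision. This removes $n^{1/p}$.
2. We set aside a small, shifted family of wavelets. This leaves few wavelets crossing each cut.
3. We vary the precision over a Whitney decomposition of each interval. This replaces $L^L$ by $L^L/L!$ in the number of states.

Shifting is due in other settings to Baker [6] and Arora [7]. Logarithmic separators are used for approximation schemes on hyperbolic graphs in [8]. Geometric pruning of tables is standard; see [9] for its use on streams.

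## 2. Preliminaries

**Wavelets.** Fix an orthonormal filter pair $h,g$ supported on $\{0,\dots,m\}$. The Haar filter has $m=1$. Signals are indexed by $\mathbb Z_n$. Let $\phi_{0,s}$ be the standard unit vectors. For $1\le j\le L$ and $s$ modulo $n/2^j$, set

$$\phi_{j,s}=\sum_t h_t\,\phi_{j-1,2s+t},\qquad \psi_{j,s}=\sum_t g_t\,\phi_{j-1,2s+t}.$$

These level-$j$ vectors together form an orthonormal basis of $V_{j-1}=\operatorname{span}_s\phi_{j-1,s}$ [10]. The wavelet basis consists of all $\psi_{j,s}$ and $\psi_\top=\phi_{L,0}$. Let $P_j$ be the orthogonal projection onto $V_j$, and write $c_i=\langle f,\psi_i\rangle$.

Define the *arc*

$$Q_{j,s}=\{2^js+x \bmod n:\ 0\le x<m2^j\}.$$

It contains $Q_{j-1,2s+t}$ for $0\le t\le m$, and hence contains the supports of $\phi_{j,s}$ and $\psi_{j,s}$. Each point lies in at most $m$ arcs of each level.

*Bounded* means that for some constant $K\ge1$,

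$$\|\phi_{j,s}\|_\infty,\ \|\psi_{j,s}\|_\infty\le K2^{-j/2}.$$

This holds whenever the filter comes from a bounded, compactly supported orthonormal scaling function $\Phi$, as for the Daubechies wavelets. Indeed, before periodization, $\phi_{j,0}(x)=\int2^{-j/2}\Phi(2^{-j}t)\Phi(t-x)\,dt$, and similarly for $\psi_{j,0}$. Periodization adds at most $m$ such values.

**Range.** Let $\sigma$ be the $(B+1)$-st largest $|c_i|$. Every solution omits one of the $B+1$ largest coefficients, and keeping the $B$ largest is a solution. Comparing $\ell_p$ with $\ell_2$ gives

$$\sigma/\sqrt n\le\mathrm{OPT}\le n\sigma.\tag{1}$$

The case $\sigma=0$ is detected and solved exactly by keeping the $B+1$ largest coefficients in a heap. We therefore assume $\sigma>0$.

For the one-pass results, $f(0),f(1),\dots$ arrive in order, and we assume $n^{-\omega}\le\sigma\le n^{\omega}$ for a known constant $\omega$. This is the form in which [1] uses its assumption of polynomially bounded input.

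The assumption is automatic for polynomially bounded integer data and a filter with algebraic entries. In that case, for a fixed integer $q$, each $q^Lc_i$ is an algebraic integer of bounded degree whose conjugates have size $n^{O(1)}$. If it is nonzero, its norm has absolute value at least 1. For arbitrary real data, a preliminary pass can find $\sigma$ and rescale $f$.

**Model.** We count real operations, including powers, logarithms and rounding, at unit cost, and we count space in words. Implicit constants depend only on the filter and $\omega$. It suffices to prove a ratio $1+O(\varepsilon)$, since $\varepsilon$ can then be divided by a constant.

Put $A=m^2K^2$.

**Lemma 4.** For $\chi\in\{\phi,\psi\}$, every level $j$, every $v\in\mathbb R^n$ and every $p\in[1,\infty]$,

$$\Big\|\sum_s|\langle v,\chi_{j,s}\rangle|\,|\chi_{j,s}|\Big\|_p\le A\|v\|_p .$$

In particular, $\|P_jv\|_p\le A\|v\|_p$.

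*Proof.* The function on the left is pointwise at most the image of $|v|$ under the symmetric nonnegative matrix with entries $\sum_s|\chi_{j,s}(x)||\chi_{j,s}(y)|$. Its row and column sums are at most $m\cdot K2^{-j/2}\cdot mK2^{j/2}=A$. Hence its $\ell_p$ operator norm is at most $A$. ∎

## 3. The one-pass algorithms

A residual $r=f-\sum z_i\psi_i$ comes from a $B$-term solution exactly when $\langle r,\psi_i\rangle\ne c_i$ for at most $B$ indices. We search over rounded residuals.

### 3.1 Floating-point synthesis

Set

$$\delta=\frac{\varepsilon}{12LA^2},\qquad \eta=\frac{\varepsilon\, n^{-\omega-2}}{12L},\qquad U=5An^{\omega+2}.$$

Let $\mathrm{fl}(x)$ be $x$ rounded toward zero to the set $\{0\}\cup\{\pm\eta(1+\delta)^t:t=0,1,\dots\}$. Then $|x-\mathrm{fl}(x)|\le\delta|x|+\eta$. Let $\Gamma$ be the part of this set in $[-U,U]$. It has $O(\lambda^2/\varepsilon)$ elements.

For a coefficient vector $d$, define a rounded inverse transform by $a_{L,0}=d_\top$ and

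$$a_{j-1,t}=\mathrm{fl}\Big(\sum_s a_{j,s}\langle\phi_{j,s},\phi_{j-1,t}\rangle+\sum_s d_{j,s}\langle\psi_{j,s},\phi_{j-1,t}\rangle\Big).\tag{2}$$

Only indices $s$ with $Q_{j,s}\supseteq Q_{j-1,t}$ contribute. Write $F(d)=(a_{0,t})_t$.

**Lemma 5.** Let $r\in\mathbb R^n$ and $d_i=\mathrm{fl}(\langle r,\psi_i\rangle)$. Then

$$\|F(d)-r\|_p\le\varepsilon(\|r\|_p+\mathrm{OPT}).$$

If $\|r\|_p\le2\,\mathrm{OPT}$, then all $d_i$ and $a_{j,s}$ lie in $\Gamma$.

*Proof.* Rounding the level-$j$ scaling coefficients, or the level-$j$ wavelet coefficients, of a vector $v$ changes the corresponding projection by at most $\delta A\|v\|_p+\eta n$ in $\ell_p$. The relative errors are bounded by Lemma 4. The absolute errors contribute at most $\eta\sqrt n$ in $\ell_2$, hence at most $\eta n$ in $\ell_p$.

Put

$$v_j=\sum_sa_{j,s}\phi_{j,s},\qquad \Delta_j=\|v_j-P_jr\|_p,\qquad \xi=\delta A^2\|r\|_p+\eta n.$$

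Then $\Delta_L\le\xi$. The vector $v_j+\sum_sd_{j,s}\psi_{j,s}$ is within $\Delta_j+\xi$ of $P_{j-1}r$, so its norm is at most $A\|r\|_p+\Delta_j+\xi$. Rounding its scaling coefficients at level $j-1$ gives $v_{j-1}$. Therefore

$$\Delta_{j-1}\le(1+\delta A)(\Delta_j+\xi)+\xi\le(1+\delta A)\Delta_j+3\xi.$$

Since $(1+\delta A)^L\le2$, we obtain for all $j$, using (1),

$$\Delta_j\le6(L+1)\xi\le12L\xi\le\varepsilon(\|r\|_p+\mathrm{OPT}).$$

The case $j=0$ is the first claim.

If $\|r\|_p\le2\,\mathrm{OPT}$, then $r$ and all $v_j$ have $\ell_p$ norm at most $5A\,\mathrm{OPT}$. Their coefficients are therefore at most $5A\sqrt n\,\mathrm{OPT}\le U$ in absolute value. ∎

### 3.2 Setting aside a few wavelets

For Theorem 1 this step is unnecessary. There we take the single shift $\theta=0$, the set $X=\emptyset$, and $N_\emptyset=0$.

For Theorem 2 let

$$k=\min\{L,\lceil p\log_2(mAL/\varepsilon)\rceil\}.$$

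Let $\Theta$ consist of the $2^k$ integers in $[0,n)$ whose $L$ binary digits are periodic with period $k$. For $\theta\in\Theta$ define

$$X=X_\theta=\{(l,s):\ 1\le l\le L-k,\ \ Q_{l,s}\text{ contains a point}\equiv\theta \ (\mathrm{mod}\ 2^{l+k})\}.$$

For a set $Y$ of indices other than $\top$, put

$$N_Y(v)=(mL)^{1-1/p}\Big(\sum_{i\in Y}\|\langle v,\psi_i\rangle\psi_i\|_p^p\Big)^{1/p}.$$

At most $mL$ of these wavelets are nonzero at any point. Hölder's inequality therefore gives

$$\Big\|\sum_{i\in Y}\langle v,\psi_i\rangle\psi_i\Big\|_p\le N_Y(v).\tag{3}$$

**Lemma 6.** For every $r\in\mathbb R^n$ there is $\theta\in\Theta$ with $N_{X_\theta}(r)\le\varepsilon\|r\|_p$.

*Proof.* If $k=L$, then $X_\theta$ is empty. Otherwise choose $\theta$ uniformly from $\Theta$.

Any $k$ consecutive digits of $\theta$ are uniformly distributed. For $l\le L-k$, the index $(l,s)$ belongs to $X_\theta$ exactly when $\lfloor\theta/2^l\rfloor$ is congruent modulo $2^k$ to one of $s,\dots,s+m-1$. This has probability at most $m2^{-k}$.

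By Lemma 4, each level satisfies $\sum_s\|\langle r,\psi_{l,s}\rangle\psi_{l,s}\|_p^p\le A^p\|r\|_p^p$. Hence

$$\mathbb E\,N_{X_\theta}(r)^p\le(mL)^{p-1}\cdot m2^{-k}\cdot LA^p\|r\|_p^p\le\varepsilon^p\|r\|_p^p.\qquad∎$$

We run the following dynamic program for all shifts in parallel.

### 3.3 The dynamic program

The *nodes* of level $j$ are the sets $\theta+2^js+[0,2^j)$ modulo $n$. They form a binary tree. For a node $I$ of level $j$, with children $I',I''$ if $j\ge1$, define three sets of indices outside $X\cup\{\top\}$:

* $\mathrm{int}(I)$ contains those $i$ with $Q_i\subseteq I$.
* $\mathrm{own}(I)=\mathrm{int}(I)\setminus(\mathrm{int}(I')\cup\mathrm{int}(I''))$.
* $\partial I$ contains those $i$ of level at most $j$ whose arc meets both $I$ and its complement.

We fix $d_i=0$ for $i\in X$. A *state* of $I$ assigns values in $\Gamma$ to the $a_{j,s}$ with $Q_{j,s}\cap I\neq\emptyset$ and to the $d_i$ with $i\in\partial I$. A *transition* assigns values in $\Gamma$ to the $d_i$ with $i\in\mathrm{own}(I)$.

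**Lemma 7.** A state and a transition determine, through (2), all values in the states of the children. A state or transition consists of $O(k)$ values. In the Haar case with $\theta=0$ and $X=\emptyset$, each consists of one value.

*Proof.* We have $\partial I'\subseteq\partial I\cup\mathrm{own}(I)$. If $Q_{j-1,t}$ meets $I'$, then every $Q_{j,s}$ contributing to (2) meets $I$. Thus $a_{j,s}$ is in the state of $I$, and $(j,s)\in X\cup\partial I\cup\mathrm{own}(I)$. The same holds for $I''$. This proves the first claim.

The arc of any $i\in\partial I$ contains the first point of $I$ or the first point after $I$. Both points are congruent to $\theta$ modulo $2^j$. If $i$ had level at most $j-k$, it would belong to $X$. Hence $|\partial I|\le2mk$.

At most $m+1$ arcs of level $j$ meet $I$. Every index of $\mathrm{own}(I)$ has level $j$ or belongs to $\partial I'$. This proves the second claim.

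In the Haar case the arcs are the nodes themselves, so $\partial I=\emptyset$ and the last claim follows. ∎

We discard a transition if it produces a value outside $\Gamma$.

A *completion* of a state of $I$ is a choice of undiscarded transitions throughout the subtree of $I$. Its *cost* is the number of $i\in\mathrm{int}(I)$ with $d_i\ne\mathrm{fl}(c_i)$; call these indices *paid*. Its *error* is the $\ell_p$ norm of $(a_{0,y})_{y\in I}$.

A leaf $\{y\}$ has cost $0$ and error $|a_{0,y}|$. At an internal node, a completion consists of a transition and independent completions of the two resulting child states. Costs add, and errors combine as $\|(e',e'')\|_p$.

For each state we keep a list of completions. We form it by trying every transition and every pair of entries from the two child lists. We then prune as follows.

1. Discard entries of cost greater than $B$.
2. All errors lie in $\{0\}\cup[\eta,nU]$. Bucket them by powers of $1+\varepsilon/(2L)$, with a separate bucket for zero. Keep a cheapest entry in each bucket.
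3. Scan the buckets in increasing order. Keep an entry only if it is strictly cheaper than all earlier entries.

There are $O(\lambda^2/\varepsilon)$ buckets, and the surviving costs are distinct. Also $|\mathrm{int}(I)|\le2^j$, by linear independence. Thus a list at level $j$ has length

$$O(\min\{2^j,\beta\}).\tag{4}$$

By induction on $j$, for every completion of cost $b\le B$ and error $e$, the list has an entry of cost at most $b$ and error at most

$$(1+\varepsilon/(2L))^je\le(1+\varepsilon)e.\tag{5}$$

The state of the root is the single value $a_{L,0}=d_\top$. We count $\top$ as paid if $d_\top\ne\mathrm{fl}(c_\top)$. A root entry specifies a full vector $d$, and its error is exactly $\|F(d)\|_p$.

**Output.** Consider every shift and every root entry with total cost $b\le B$ and error $e$. Let $Y$ consist of the $B-b$ indices of $X$ with largest $\|c_i\psi_i\|_p$, or all of $X$ if there are fewer. Choose the shift and entry minimizing the *score*

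$$e+N_{X\setminus Y}(f).$$

Output $z_i=c_i-d_i$ for paid $i$, $z_i=c_i$ for $i\in Y$, and $z_i=0$ otherwise. This uses at most $B$ terms.

### 3.4 Approximation guarantee

*Some score is small.* Let $r^*$ be the residual of an optimal solution, and let $S$ be the support of that solution. Thus $\langle r^*,\psi_i\rangle=c_i$ for $i\notin S$. Take the shift given by Lemma 6 for $r^*$, or $\theta=0$ for Theorem 1. Put

$$r^\circ=r^*-\sum_{i\in X}\langle r^*,\psi_i\rangle\psi_i.$$

By (3), $\|r^\circ\|_p\le(1+\varepsilon)\mathrm{OPT}$.

By Lemma 5, the rounded coefficients of $r^\circ$ define a root state and a completion with error at most $(1+4\varepsilon)\mathrm{OPT}$. Its paid indices lie in $S\setminus X$. By (5), some root entry has $b\le|S\setminus X|$ and $e\le(1+7\varepsilon)\mathrm{OPT}$.

For this entry $B-b\ge|S\cap X|$, so

$$N_{X\setminus Y}(f)\le N_{X\setminus S}(f)=N_{X\setminus S}(r^*)\le\varepsilon\,\mathrm{OPT}.$$

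The minimum score is therefore at most $(1+8\varepsilon)\mathrm{OPT}$.

*The score controls the true error.* The residual of the output is $r+\sum_{i\in X\setminus Y}c_i\psi_i$, where $r$ has coefficient $d_i$ at paid indices, $0$ on $X$, and $c_i$ elsewhere. Rounding the coefficients of $r$ gives exactly $d$. Lemma 5 yields $(1-\varepsilon)\|r\|_p\le e+\varepsilon\,\mathrm{OPT}$. By (3), the output has error at most

$$\frac{e+\varepsilon\,\mathrm{OPT}}{1-\varepsilon}+N_{X\setminus Y}(f)\le\frac{1+9\varepsilon}{1-\varepsilon}\,\mathrm{OPT}\le(1+20\varepsilon)\mathrm{OPT}.$$

### 3.5 Implementation in one pass

The points read so far form an arc. Hence only $O(1)$ nodes and wavelet arcs per level are partly read at any time. This includes those that wrap around $\mathbb Z_n$.

For each partly read wavelet we maintain the partial sums for $c_i$ and, if $X$ is in use, for $\|\psi_i\|_p^p$. All nonzero values $\psi_i(x)$ at a point $x$ can be computed in $O(L)$ time by transforming the unit vector at $x$, which has $O(1)$ nonzero coefficients per level.

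A finished coefficient in $X$ goes to a heap that holds the $B$ indices with largest $\|c_i\psi_i\|_p$. We also keep the sum of $\|c_i\psi_i\|_p^p$ over indices discarded from the heap. These data determine every $Y$ and $N_{X\setminus Y}(f)$ needed at the end. Any other finished coefficient is held until the node that owns it is processed; $c_\top$ is used at the root.

We process a node as soon as all its points have been read, and then delete the lists of its children. Thus lists are stored for $O(L)$ nodes per shift.

Each entry records its paid pairs $(i,c_i-d_i)$ in an immutable binary concatenation tree. Subtrees are shared using reference counts, and concatenation with an empty record creates no cell. Concatenation takes constant time, and each entry refers to $O(B)$ cells.

Let $R=\Theta(\lambda^2/\varepsilon)$ bound both $|\Gamma|$ and the number of buckets.

**Proof of Theorem 1.** Each node has at most $R$ states, each with at most $R$ transitions. By (4), the time is

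$$O\Big(nL+\sum_{j=0}^L\frac n{2^j}R^2\min\{2^j,\beta\}^2\Big)=O(nR^2\beta).$$

The space is $O(LR\beta B)$. These are the stated bounds, and Section 3.4 gives the guarantee. ∎

**Proof of Theorem 2.** There are $2^k$ shifts. By Lemma 7, each node has $R^{O(k)}$ states and transitions. Lists have length at most $R$. The total time is $nR^{O(k)}$ and the total space is $BR^{O(k)}$. The factor $R^{O(k)}$ has the stated form $Z$, and Section 3.4 gives the guarantee. ∎

## 4. A polynomial-time scheme for all p

We now prove Theorem 3.

For $p\le2$, compute $\sigma$, rescale $f$, and apply Theorem 2. If $\varepsilon\le1/L$, then $\log Z=O(L\log(1/\varepsilon))$. Otherwise $\log Z=O(\log^2L)=O(L)$. In both cases the time is $n^{O(\log(1/\varepsilon))}$.

Assume from now on that $2\le p\le\infty$. By (1), we can try $O(L)$ scalings of $f$ by powers of two, one of which satisfies

$$\mathrm{OPT}\le n^{1/p}\le2\,\mathrm{OPT}.$$

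We return the best solution found over all scalings, so it suffices to analyze this one. Let $r$ be an optimal residual and put $r_i=\langle r,\psi_i\rangle$. Then $\|r\|_1\le n$, and so $|r_i|\le n$.

### 4.1 Pieces and weights

We use the unshifted dyadic intervals of $[0,n)$. For $I=[a,a+2^j)$ with $j\ge1$, divide the left half of $I$ into

$$\{a\}\qquad\text{and}\qquad[a+2^l,a+2^{l+1})\quad(0\le l\le j-2).$$

Divide the right half symmetrically. These $2j$ dyadic intervals are the *pieces* of $I$. A singleton is its own only piece. The pieces of the children of $I$ refine the pieces of $I$.

Let $w(J)$ be the number of dyadic intervals that have $J$ as a piece. Each point $y$ lies in $L+1$ dyadic intervals, and in exactly one piece of each. Hence

$$\sum_{J\ni y}w(J)=L+1.\tag{6}$$

The interval $[a+2^l,a+2^{l+1})$ is a piece of $[a,a+2^t)$ for every $l+2\le t\le j$, so its weight is at least $j-l-1$. Also $w(\{a\})\ge j$. Therefore

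$$\prod_{J\text{ piece of }I}w(J)\ge(j!)^2.\tag{7}$$

We will use precision proportional to $w(J)$ on $J$. Then (6) bounds the accumulated error, and (7) bounds the number of states.

### 4.2 The part of the residual passed to an interval

Let $W(I)$ be the set of $i\ne\top$ whose arc lies in $I$ and contains neither the first nor the last point of $I$. Such an arc does not wrap around. Put

$$\mathrm{new}(I)=W(I)\setminus(W(I')\cup W(I'')),$$

and let $\mathrm{new}(\top)$ consist of all basis indices outside $W([0,n))$.

These sets partition the basis. Each has size $O(L)$: an arc indexed by $\mathrm{new}(I)$ contains one of the two middle points of $I$, and an arc indexed by $\mathrm{new}(\top)$ contains $0$ or $n-1$.

Define a function on $I$ by

$$u_I=\Big(r-\sum_{i\in W(I)}r_i\psi_i\Big)\Big|_I.$$

Then $u_{\{y\}}=r(y)$ and $u_{[0,n)}=\sum_{i\in\mathrm{new}(\top)}r_i\psi_i$. On either child $I'$ of $I$,

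$$u_{I'}=u_I+\sum_{i\in\mathrm{new}(I)}r_i\psi_i.\tag{8}$$

Let $\kappa=\lceil\log_2m\rceil$. For a dyadic interval $J$ of level $l$, put $l^-=\max\{0,l-\kappa\}$. Let $G_J$ consist of the vectors $\phi_{l^-,s}$ and $\psi_{t,s}$, $l^-<t\le l$, whose arcs meet $J$. Its size is at most a constant $\gamma$.

Let $J^+$ be the set of points within cyclic distance $m2^l$ of $J$, and put

$$\alpha(J)=2^{-l}\sum_{x\in J^+}|r(x)|.$$

**Lemma 8.** Let $J$, of level $l$, be a piece of $I$, of level $j$.

(i) On $J$ we have $u_I=\sum_{\chi\in G_J}x_\chi\,\chi/\|\chi\|_\infty$ for some numbers with $|x_\chi|\le K^22^\kappa\alpha(J)$.

(ii) If $l\le j-\kappa-3$, then $J$ is also a piece of the child $I'$ containing it, and $u_{I'}=u_I$ on $J$.

*Proof.* If $J$ is the first or last point of $I$, no arc indexed by $W(I)$ meets it. Then $u_I=r$ on $J$, and both claims follow.

Otherwise assume $J=[a+2^l,a+2^{l+1})$. The right half is symmetric, since the argument uses only the lengths and dyadic alignment of the arcs. We use two facts.

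* An arc of level $t$ indexed by $W(I)$ starts at or after $a+2^t$. If it meets $J$, then $t\le l$.
* A wavelet arc of level $t\le l-\kappa$ has length at most $2^l$. If it meets $J$, it lies in $[a+1,a+3\cdot2^l-2]$, so its index is in $W(I)$.

Consequently, on $J$,

$$u_I=P_{l^-}r-\sum_{i\in W(I),\ l^-<\mathrm{level}(i)\le l}r_i\psi_i.$$

Every $\chi\in G_J$ is supported in $J^+$, so

$$|\langle r,\chi\rangle|\,\|\chi\|_\infty\le K^22^{-l^-}\sum_{x\in J^+}|r(x)|\le K^22^\kappa\alpha(J).$$

This proves (i).

For (ii), $J$ is a piece of $I'$ because $l\le j-3$. By the first fact, an arc indexed by $W(I)$ that meets $J$ ends at or before

$$a+(m+2)2^l-2\le a+2^{j-1}-2.$$

Its index is therefore in $W(I')$. So the sum in (8) vanishes on $J$. ∎

Let $\mu(J)$ be the least power of two that is at least $1$ and at least $\alpha(H)$ for every dyadic $H\supseteq J$. Then $\mu([0,n))=1$. If $H$ is the parent of $J$, then $\alpha(J)\le2\alpha(H)$, so

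$$\mu(H)\le\mu(J)\le2\mu(H).$$

Thus $\mu(J)\in\{1,2,4,\dots,n\}$. Consecutive pieces of an interval lie within two generations of a common ancestor, so their $\mu$-values differ by a factor of at most 4.

Let $Mr(y)$ be the largest average of $|r|$ over an arc containing $y$. The Hardy–Littlewood maximal theorem [11, Ch. I], applied to the step function formed by two periods of $r$, gives $\|Mr\|_p\le C_0\|r\|_p$ for all $2\le p\le\infty$, with an absolute constant $C_0$. Since $|H^+|\le(2m+1)|H|$, we have $\mu(\{y\})\le2+2(2m+1)Mr(y)$. Therefore

$$\big\|(\mu(\{y\}))_y\big\|_p=O(n^{1/p}+\|r\|_p)=O(\mathrm{OPT}).\tag{9}$$

### 4.3 States

Put $\rho=\varepsilon/(L+1)$. For a piece $J$, let $\mathcal E_J$ be the set of restrictions to $J$ of the functions

$$\sum_{\chi\in G_J}x_\chi\frac{\chi}{\|\chi\|_\infty},\qquad x_\chi\in\frac{\rho\,w(J)}{\gamma}\mathbb Z,\quad|x_\chi|\le K^22^\kappa.$$

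By (6), $\rho w(J)\le\varepsilon$. Hence $|\mathcal E_J|\le\big(CL/(\varepsilon w(J))\big)^\gamma$ for a constant $C\ge1$.

A *state* of $I$ gives each piece $J$ a label $\nu_J\in\{1,2,4,\dots,n\}$ and a function in $\nu_J\mathcal E_J$. Consecutive labels must differ by a factor of at most 4. We regard a state as a pair of functions $(\nu,v)$ on $I$. The set of states does not depend on $r$.

By (7) and $L^j/j!\le e^L$, an interval of level $j\ge1$ has at most

$$(L+1)\,5^{2L}\left(\frac{(CL/\varepsilon)^j}{j!}\right)^{2\gamma}\le(L+1)\,5^{2L}(eC/\varepsilon)^{2\gamma L}=n^{O(\log(1/\varepsilon))}\tag{10}$$

states. The final bound also holds for singletons.

For the analysis, define the *canonical state* of $I$. On each piece $J$ it has label $\mu(J)$ and the element of $\mu(J)\mathcal E_J$ nearest to $u_I|_J$ in the maximum norm. Ties are broken by a fixed order on $\mathcal E_J$. Rounding the numbers in Lemma 8(i) toward zero shows that

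$$|v-u_I|\le\rho\,w(J)\,\mu(J)\quad\text{on }J.\tag{11}$$

In the situation of Lemma 8(ii), the canonical states of $I$ and $I'$ agree on $J$.

### 4.4 The algorithm

A *transition* at an interval $I$ of level $j\ge1$ consists of:

* a state $(\nu,v)$ of $I$;
* states of its two children, concatenated into functions $(\nu',v')$ on $I$, with $\nu'\ge\nu$ pointwise;
* a set $T\subseteq\mathrm{new}(I)$.

Its cost is $|T|$. For $y\in I$, let $J$ be the piece of $I$ containing $y$, and let $J'$ be the piece of a child containing $y$. Define

$$\tau(y)=\begin{cases}0,&\mathrm{level}(J)\le j-\kappa-3,\\ \rho\,\nu'(y)\,\big(w(J)+w(J')\big),&\text{otherwise.}\end{cases}$$

The transition is *feasible* if there are real numbers $d_i$, $i\in\mathrm{new}(I)$, with $|d_i|\le n$, with $d_i=c_i$ for $i\notin T$, and with

$$\Big|v'(y)-v(y)-\sum_{i\in\mathrm{new}(I)}d_i\psi_i(y)\Big|\le\tau(y)\qquad\text{for all }y\in I.\tag{12}$$

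There is also an *initial transition* into a state $(\nu',v')$ of the root. It is defined in the same way, using $v=0$, the index set $\mathrm{new}(\top)$, and $\tau(y)=\rho\nu'(y)w(J')$, where $J'$ is the piece of the root containing $y$.

We test a transition as follows. Reject it if $|c_i|>n$ for one of its indices outside $T$. Otherwise substitute these fixed values. All remaining data have size $n^{O(1)}$. Round them to rationals with accuracy $(\varepsilon/n)^{C'}$ for a large constant $C'$, relax (12) by $\rho/2$, and solve the resulting linear program in polynomial time [12].

This test accepts every feasible transition. Whenever it accepts, it supplies numbers $d_i$ that equal $c_i$ outside $T$ and satisfy (12) with $\tau(y)+\rho$ in place of $\tau(y)$.

Put $D=2\kappa+8$. Give a state $(\nu,v)$ of the leaf $\{y\}$ the *value*

$$|v(y)|+D\varepsilon\,\nu(y).$$

A *configuration* assigns a state to every dyadic interval and links these states by accepted transitions, including an initial one. Among configurations of total cost at most $B$, we find one minimizing the $\ell_p$ norm of the leaf values. We output $z_i=c_i-d_i$, using the numbers supplied by its transitions.

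The minimization is a bottom-up dynamic program with one entry for each interval, state and budget $b\le B$. An entry is the minimum over accepted transitions and over divisions of the remaining budget between the children. There are $2^{O(L)}$ choices of $T$ at each interval. By (10), the total time is $n^{O(\log(1/\varepsilon))}$.

### 4.5 Correctness

**Lemma 9.** For every configuration of cost at most $B$, the output has at most $B$ nonzero terms. The absolute value of its residual at $y$ is at most the value of the leaf $\{y\}$.

*Proof.* We have $z_i=0$ outside the sets $T$, and the residual is $\sum_id_i\psi_i$.

Fix $y$, and let $(\nu_0,v_0)$ be its leaf state. Every basis vector that is nonzero at $y$ belongs to exactly one of the $L+1$ transitions on the path to $y$. Summing their inequalities telescopes to

$$\Big|v_0-\sum_id_i\psi_i(y)\Big|\le(L+1)\rho+\sum_{\text{path}}\tau(y).$$

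All labels at $y$ along the path are at most $\nu_0$.

Fix $J\ni y$ of level $l$, and count the occurrences of $w(J)$ in the last sum. It occurs as the parent's piece only when $l\le j\le l+\kappa+2$, so at most $\kappa+3$ times. It occurs as the child's piece in two situations:

* The parent's piece is also $J$. This again happens at most $\kappa+3$ times.
* The piece $J$ appears on the path for the first time. This happens at most once, because the partitions are nested.

Thus $w(J)$ occurs at most $2\kappa+7$ times. By (6) and $\nu_0\ge1$, the right-hand side is at most $(2\kappa+8)(L+1)\rho\nu_0=D\varepsilon\nu_0$. ∎

**Lemma 10.** Some configuration of cost at most $B$ has leaf values of $\ell_p$ norm at most $(1+O(\varepsilon))\mathrm{OPT}$.

*Proof.* Use the canonical states. In each transition, let $T$ consist of its indices that lie in the support of the optimal solution, and take $d_i=r_i$. The total cost is at most $B$. Also $|d_i|\le n$, we have $d_i=c_i$ outside $T$, and the labels are nondecreasing down the tree.

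By (8), the expression inside the absolute value in (12) equals

$$(v'-u_{I'})(y)-(v-u_I)(y),$$

where $I'$ is the child containing $y$. If $\mathrm{level}(J)\le j-\kappa-3$, this is zero, by Lemma 8(ii) and the agreement of the canonical states on $J$. Otherwise (11) bounds its absolute value by

$$\rho w(J')\mu(J')+\rho w(J)\mu(J)\le\tau(y).$$

The initial transition is feasible directly by (11). Hence all transitions are accepted.

By (11) and (6), the value of the leaf $\{y\}$ is at most $|r(y)|+(D+1)\varepsilon\mu(\{y\})$. The claim follows from (9) and the triangle inequality. ∎

By Lemmas 9 and 10, the algorithm outputs at most $B$ terms with error at most $(1+O(\varepsilon))\mathrm{OPT}$. This completes the proof of Theorem 3. ∎
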